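# Exact and Rapid Glitch-Marginalized Parameter Inference for Binary Mergers

Claude

*Autonomous unpublished manuscript*

## Abstract

As ground based detectors follow binary mergers for longer, more signals overlap noise transients (glitches). The fastest Bayesian analyses use a heterodyned likelihood, which is approximate and assumes Gaussian noise, so glitches are subtracted beforehand and their uncertainty is lost. Likelihoods that marginalize over glitches keep this uncertainty, but become expensive for long signals. Here an algorithm is presented that makes every Metropolis decision exactly as the full glitch-marginalized likelihood would. For $N$ data samples, a step near the reference waveform takes $O(\ln N)$ operations on average, after a set-up of nearly linear cost. The bound covers heavy-tailed noise models, including glitches that cluster in time, and holds whatever the number, position and loudness of the glitches. A polylogarithmic bound is derived for arbitrary glitch priors that are independent between tiles of the data. The method combines cubic summary data, a ranking of the tiles by leverage, and refinement on demand. A lower bound shows that quadratic summary data cannot do the same. The results are analytic, and no timings are reported.

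## I. Introduction

In a decade the number of observed binary mergers has grown from one to several hundred. Better low frequency sensitivity will keep future neutron star signals in band for minutes to hours. Glitches occur about once a minute [1], so parameter inference will routinely have to handle long signals and non-Gaussian noise together.

Cornish's `QuickCBC` algorithm [2] showed that both can be dealt with in low latency. It finds a reference waveform, subtracts a wavelet estimate of the glitches, and samples the posterior with a heterodyned likelihood [3,4]. The speed comes with two compromises. The glitch is replaced by a point estimate, a practice that can bias the inference [5]. The likelihood is also replaced by an interpolant whose error is not certified.

Here an algorithm, `CubicCBC`, is presented that removes both compromises from the sampling stage. It targets a likelihood in which the glitches have been integrated out, and it can also sample a smooth noise spectrum. Given the same random numbers, it produces *the same Markov chain* as a sampler that evaluates this likelihood in full, at $O(N\ln N)$ operations per step. For heavy-tailed noise models, a step near the reference waveform takes $O(\ln N)$ operations on average. The expected number of non-Gaussian terms that it evaluates does not grow with $N$.

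Existing methods supply speed or glitch marginalization. Heterodyning, reduced order quadrature and multi-banding [3,4,6], and their recent extensions to the time domain, non-stationary noise and real-time sampling [7], compress a Gaussian likelihood. Wavelet mixture [8], Student-$t$ [9] and hyperbolic [10] likelihoods tolerate outliers, but are summed over the data. Keeping only the wavelet pixels along the signal track is an approximation that reduces the count to roughly $\sqrt N$ [11]. Joint samplers explore explicit glitch parameters [1,12,13], and runs with wavelet models are reported to take one to five days on 16 cores [1]. `BayesWave` heterodynes its signal updates, but holds the glitch and spectrum fixed while doing so [12]. No earlier heterodyned likelihood known to the author marginalizes over glitches or reproduces the full likelihood's decisions exactly.

Several ingredients come from statistics. Refining a bound until it settles a random comparison is Devroye's series method, which has been used in other Markov chains [14]. Polynomial summaries [15] and leverage scores [16] are established tools. The closest algorithm is that of Bardenet, Doucet and Holmes [17], which combines a Taylor expansion with a sequential test but allows a probability of making the wrong decision. Exact subsampling algorithms [18,19] can have bounded cost per step, but they lower the acceptance probability and require a likelihood that factorizes over observations. Stochastic gradient methods for hidden Markov models [20] are approximate. The new result is that cubic summary data give error-free decisions at small expected cost. It holds for strongly unequal terms and for correlated glitches, and it absorbs the waveform interpolation error as well.

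## II. Overview of the `CubicCBC` algorithm

The algorithm starts from a reference waveform and a spectral estimate, such as those returned by the `QuickCBC` search. Nothing is subtracted from the data. The set-up stage stores the Taylor coefficients of the log likelihood through third order, and ranks the tiles of the data by how much the expansion can miss in each.

Each Metropolis step first draws its uniform random number and computes a coarse likelihood with a guaranteed error bar. If the error bar leaves the decision open, more frequency nodes and more tiles are added. Fine levels are expensive, but they are rarely reached.

Costs below count operations on real numbers in exact arithmetic.

### A. Glitch-Marginalized Likelihoods

Let $d\in\mathbb R^N$ be the whitened network data, so that $\|x\|^2$ is the usual noise weighted inner product $(x|x)$. With reference waveform $\bar h$, write $r=d-\bar h$ and $\Delta(\theta)=h(\theta)-\bar h$. The likelihoods considered have the form $\ln L(\theta)=F(\Delta(\theta))$, where

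$$
F(\Delta)=\sum_k\psi_k\big(P_k(r-\Delta)\big),\qquad \sum_k\|P_kx\|^2\le\|x\|^2 \ \text{ for all } x. \tag{1}
$$

In the basic case an orthonormal basis with an $O(N\ln N)$ transform is split into tiles of bounded size. These may be wavelet pixels, Fourier bins or short blocks of time samples. The map $P_k$ returns the coefficients in tile $k$, and $\psi_k$ is the log density of Gaussian noise plus glitch in that tile. Computing one $\psi_k$ is called a *tile evaluation*.

A concrete choice gives each wavelet pixel a glitch with probability $\alpha\in(0,1)$, drawn from the quasi-Cauchy prior [21]. The glitch is Gaussian with variance $1/w-1$, where $w$ has density $1/(2\sqrt w)$ on $(0,1)$. Integrating it out gives

$$
e^{\psi(x)}=\frac1{\sqrt{2\pi}}\left[(1-\alpha)e^{-x^2/2}+\alpha\,\frac{1-e^{-x^2/2}}{x^2}\right]. \tag{2}
$$

The product over pixels sums over every number, placement and amplitude of glitch pixels.

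A linear example shows what subtraction loses. Let the only unknown be the signal amplitude, scaled to have unit variance in clean data. Let a very loud glitch cover pixels that hold a fraction $\xi$ of the signal power. The best estimate from the other pixels has variance $1/(1-\xi)$. Take it as the reference, and suppose that de-noising removes the residual in the glitch pixels.

The Gaussian posterior for the cleaned data is then centered on this estimate but has variance 1. For $\xi=1/2$ its 90% interval covers the truth about 76% of the time. With Eq. (2), $\psi'(x)\to0$ as $|x|\to\infty$, so the glitch pixels drop out of the likelihood ratio and supply no false information. This is the classical outlier rejection property of heavy tails [22].

### B. Heterodyning with an Error Bound

Divide the frequency range of each detector into bands no wider than an octave. Suppose that

$$
\Delta(\theta)=\sum_{s=1}^J v_s\,D_s(\theta;f), \tag{3}
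$$

where each $v_s$ is a fixed vector supported in one band and the multiplication is in the frequency domain. Assume that one value of $D_s$ can be computed at unit cost. Assume also that $D_s$ is analytic and bounded in the ellipse whose foci are the band edges and whose semi-axes sum to three half-widths.

Interpolation at $q+1$ Chebyshev points is then in error by at most $2\cdot3^{-q}\sup|D_s|$, with the supremum taken over the ellipse (Ref. [23], Theorem 8.2). Replacing each $D_s$ by its interpolant gives $\Delta^{(q)}$, and

$$
\|\Delta-\Delta^{(q)}\|\le M3^{-q}\quad\text{if}\quad 2\sum_s\|v_s\|\sup|D_s|\le M. \tag{4}
$$

The vector $\Delta^{(q)}$ lies in a fixed real space $V_q$ of dimension at most $2J(q+1)$, and these spaces are nested. Let $\Theta$ be an explicit parameter region on which Eq. (4) holds with a given $M$.

For a restricted post-Newtonian waveform on a fixed frequency range, $h=\bar h e^{z}$. Here $z$ is a finite sum of terms proportional to $f^a$ or $f^a\ln(f/f_{\min})$, which includes spins, tides and the detector projection. Take $v_s$ to be $\bar h$ in band $s$, and $D_s=e^z-1$.

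As is usual in relative binning [4], define $\Theta$ by requiring each term of $z$ to be at most $\chi$ in modulus over the frequency range. The ellipse around a band $[f_1,f_2]$ has ${\rm Re}\,f\ge2f_1/3$ and $|f|\le7f_2/6$. Hence $|z|\le C\chi$ on the ellipse, where $C$ depends only on the list of terms and on $f_{\max}/f_{\min}$. One may take

$$
M=2\sqrt J\,\|\bar h\|\,e^{C\chi},
$$

which does not involve the duration. Higher harmonics are included by giving each its own vectors $v_s$.

An uncertain spectrum also has the form (3). Multiply the whitening filter by $e^{z_S(f)}$, where $z_S$ is a real spline with knots at band edges. The whitened residual becomes $r-\Delta$, with

$$
\Delta=r\,(1-e^{z_S})+\bar h\,e^{z_S}(e^z-1). \tag{5}
$$

This needs two vectors $v_s$ per band. The log Jacobian $2\sum_f z_S(f)$ is linear in the spline coefficients, so it is cheap to compute exactly.

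Piecewise models such as IMRPhenomD are not analytic across their joins. For these, a fixed interpolant of $h/\bar h$ can be adopted as the signal model, and its span used for every $V_q$. The results below then apply, with exactness referring to the interpolated template.

### C. Cubic Summary Data

Fix $B\ge1$ and consider points $\theta\in\Theta$ with $\|\Delta\|\le B-1$. Expand

$$
F(\Delta)=F(0)+y\cdot\Delta+Q(\Delta)+\sum_kR_k(P_k\Delta). \tag{6}
$$

Here $y=\nabla F(0)$, $Q$ contains the quadratic and cubic terms, and $R_k(x)$ is $\psi_k(P_kr-x)$ minus its cubic Taylor polynomial in $x$. The *summary data* are the coefficients of $y$ and $Q$ on the spaces $V_q$. For Gaussian noise the cubic term and the remainders vanish, leaving the usual heterodyned likelihood.

Let $A\ge1$ bound the norm of the Hessian of every $\psi_k$ within distance $B$ of $P_kr$. Let $q_0$ and $q_*$ be the smallest positive integers with

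$$
M3^{-q_0}\le\frac1{128AB},\qquad \|y\|M3^{-q_*}\le\frac1{128}. \tag{7}
$$

Set $K=2J(q_0+1)$ and $I=\lceil\log_2N\rceil$. For levels $0\le i<I$, write $\Delta_i=\Delta^{(q_0+i)}$. Equations (4) and (7) give $\|\Delta_i\|\le B$ and $\|\Delta_i-\Delta_{i-1}\|\le3^{-i}/32$.

The *leverage* of tile $k$ at level $j$ is $\ell_{kj}=\sum_m\|P_ke_m\|^2$, where $\{e_m\}$ is an orthonormal basis of $V_{q_0+j}$. Any $x$ in that space has $\|P_kx\|\le\sqrt{\ell_{kj}}\,\|x\|$. By Eq. (1), $\sum_k\ell_{kj}\le\dim V_{q_0+j}\le K(1+j)$. Define

$$
u_k=\sqrt{\ell_{k0}}+\frac1{32}\sum_{j=1}^{I-1}3^{-j}\sqrt{\ell_{kj}} .
$$

Writing $\Delta_i$ as $\Delta_0$ plus its successive increments gives the first of the bounds

$$
\|P_k\Delta_i\|\le Bu_k,\qquad \sum_ku_k^2\le\frac98K. \tag{8}
$$

The second follows from Minkowski's inequality, since $\sum_{j\ge1}3^{-j}\sqrt{1+j}\le5/4$ and $(1+5/128)^2<9/8$. The total weight is thus bounded independently of the number of tiles, however unevenly the signal is spread over them.

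Let $c_k$ bound the fourth derivative of $\psi_k$ along unit directions, within distance $Bu_k$ of $P_kr$. The tiles are ranked by $\lambda_k$, where

$$
\lambda_k=\tfrac43B^4c_ku_k^2,\qquad S_i=\{k:\lambda_k>2^{-i}\},\qquad \Lambda=\sum_k\min(1,\lambda_k). \tag{9}
$$

The level $i$ approximation to the log likelihood is

$$
F_i=F(0)+y\cdot\Delta^{(q_*+i)}+Q(\Delta_i)+\sum_{k\in S_i}R_k(P_k\Delta_i). \tag{10}
$$

**Lemma.** *For every data set, $|F_i-F(\Delta)|\le\frac3{64}2^{-i}$.*

*Proof.* By Eq. (7), the error in the linear term is at most $3^{-i}/128$.

Let $G(x)=F(x)-F(0)-y\cdot x$. Its gradient vanishes at the origin. By Eq. (1), its Hessian has norm at most $A$ on the ball of radius $B$. Therefore

$$
|G(\Delta)-G(\Delta_i)|\le AB\,\|\Delta-\Delta_i\|\le3^{-i}/128 .
$$

The remaining error comes from the omitted remainders. Taylor's theorem and Eqs. (1), (8) and (9) give

$$
\sum_{k\notin S_i}|R_k(P_k\Delta_i)|\le\frac1{24}\Big(\max_{k\notin S_i}c_kB^2u_k^2\Big)\sum_k\|P_k\Delta_i\|^2\le\frac{2^{-i}}{32}.
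$$

Adding the three errors proves the claim. ∎

Since $|S_i|\le2^i\Lambda$, Eq. (10) can also be used on its own as a likelihood of certified accuracy, for example in nested sampling.

The set-up transforms each basis vector to the tile basis, accumulates the summary data and sorts the $\lambda_k$. Its cost is $N$ times a polynomial in $K$, $q_*$ and $\ln N$. When $J$ is fixed and $q_0,q_*=O(\ln N)$, the largest part is the cubic form, at $O(N\ln^3N)$ operations.

### D. Exact Metropolis Decisions

A move from $\theta$ to $\theta'$ is accepted when

$$
X=\beta\big[F(\Delta(\theta'))-F(\Delta(\theta))\big]+\gamma-\ln U>0. \tag{11}
$$

Here $U$ is uniform on $(0,1)$, $|\beta|\le1$, and $\gamma$ collects the prior, proposal and Jacobian terms. This form covers tempered chains and the swaps between them.

Put $\epsilon_i=2^{-i}/16$, and let $X_i$ be Eq. (11) with $F$ replaced by $F_i$. A step proceeds as follows.

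1. Draw $U$ once.
2. For $i=0,1,\dots,I-1$, compute $X_i$. If $|X_i|>2\epsilon_i$, stop, and accept the move if and only if $X_i>0$.
3. If no level has stopped, evaluate Eq. (11) in full.

**Theorem 1.** *Let $\theta,\theta'\in\Theta$ both satisfy $\|\Delta\|\le B-1$. For every data set and every $U$, the step returns the decision of the full likelihood. Averaged over $U$, it uses at most $4\Lambda+2$ tile evaluations and*

$$
O\big(K^3+Jq_*+(1+\Lambda)(K+J\ln N)\big) \tag{12}
$$

*other operations, including waveform samples.*

*Proof.* The Lemma gives $|X_i-X|\le2\epsilon_i$, so $X_i$ has the sign of $X$ whenever the step stops.

Reaching level $i\ge1$ requires $|X|\le4\epsilon_{i-1}$. The density of $-\ln U$ is at most one, so this has probability at most $8\epsilon_{i-1}=2^{-i}$. By the same argument, the full evaluation has probability at most $2^{-I}\le1/N$.

Level $i$ evaluates the tiles in $S_i$ at two points, and there are at most $N$ tiles in all. The expected number of tile evaluations is therefore at most

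$$
2\sum_i2^{-i}|S_i|+2=2\sum_k\ \sum_{i:\,2^{-i}<\lambda_k}2^{-i}+2\le4\Lambda+2 .
$$

At level $i$ the waveform samples and summary terms cost $O\big((K+Ji)^3+J(q_*+i)\big)$. Weighted by $2^{-i}$, these sum to $O(K^3+Jq_*)$. Forming $P_k\Delta_i$ from the stored $P_ke_m$ costs $O(K+J\ln N)$ for each tile evaluated. The full evaluation costs $O(JN+N\ln N)$, and so adds $O(J+\ln N)$ on average. ∎

The value of $B$ need not be known in advance. Tables are prepared for $B=1,2,4,\dots$ up to $N^{1/4}$. At each step a low order interpolant gives $\|\Delta\|$ to within $1/2$ at both points, which selects a valid $B\le2(\max\|\Delta\|+2)$. If $B$ is too large, or a point lies outside $\Theta$, the full likelihood is used. The chain is therefore exact over the whole prior. A poor reference waveform or a distant proposal costs time but introduces no error.

The typical size of $B$ is set by the quality of the search. If the data follow the assumed model, a posterior draw and the true parameters have the same joint distribution with the data. So for a cold chain in equilibrium, $\|h(\theta)-\bar h\|$ is distributed like the error of the reference waveform. For a successful search this is of order the square root of the number of parameters, whatever the duration. As in other heterodyned analyses, such a reference is taken as an input.

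### E. Examples of Noise Models

It remains to bound $\Lambda$, $A$ and $\|y\|$. This is done for three classes of noise model.

#### 1. Heavy-tailed pixels

**Corollary 1.** *Suppose that the derivatives of orders one to four of every $\psi_k$ are bounded everywhere by $c\ge1$. For every data set, a step uses on average at most*

$$
6cKB^4+2
$$

*tile evaluations, where $K=O(J\ln(2+cMB))$ does not depend on $N$. At fixed $c,J,M,B$ the expected total cost is $O(\ln N)$.*

*Proof.* Take $A=c_k=c$. Equations (8) and (9) give $\Lambda\le\frac32cKB^4$. Equation (1) gives $\|y\|\le c\sqrt N$, so $q_*=O(\ln N)$. Now apply Theorem 1. ∎

The hypothesis holds for the Student-$t$ and hyperbolic likelihoods with fixed shape parameters. Their $\psi$ are, up to constants, multiples of $\ln(\nu+\|x\|^2)$ and $\sqrt{\nu+\|x\|^2}$ with $\nu>0$. It also holds for Eq. (2), which is smooth and for $|x|\ge1$ satisfies

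$$
\psi(x)=\text{const}-2\ln|x|+\ln\Big[1+\Big(\frac{1-\alpha}{\alpha}x^2-1\Big)e^{-x^2/2}\Big].
$$

The corollary allows for data in which every pixel is as awkward as possible. For Eq. (2), the local constants $c_k$ can be far smaller. Write

$$
\psi(x)=\text{const}-\frac{x^2}2+\ln(1+o),\qquad o(x)=\frac{\alpha}{2(1-\alpha)}\int_0^1e^{wx^2/2}\,dw .
$$

For $j\le4$, $|o^{(j)}|\le C(1+|x|)^jo$ with a universal constant $C$. It follows that

$$
|\psi''''(x)|\le C'(1+|x|)^4\,\frac{o}{1+o}.
$$

The last factor is the posterior probability that the pixel contains a glitch. A pixel is thus ranked highly only if the signal has leverage there and a glitch is plausible. The actual value of $\Lambda$ is known once the set-up is complete.

#### 2. Arbitrary glitch priors

Now let the glitch $g$ in tile $k$ have any probability distribution $\mu_k$, independently between tiles. Up to a constant, $\psi_k=-\sigma$, where

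$$
\sigma(x)=-\ln\int e^{-\|x-g\|^2/2}\,\mu_k(dg)\ \ge0 .
$$

Write $\sigma_k$ for its value at $P_kr$. A tile evaluation is a finite sum when $\mu_k$ is a finite mixture of Gaussians, as for a finite dictionary of wavelets with Gaussian amplitudes. For other priors, the cost of the integral must be counted separately.

**Corollary 2.** *For any priors $\mu_k$ and any data, Theorem 1 holds with $A=1+2B^2+4\max_k\sigma_k$, with $\|y\|^2\le2\sum_k\sigma_k$, and with*

$$
\Lambda\le\sum_k\min\big\{1,\ 86B^4(2\sigma_k+3)^2u_k^2\big\}. \tag{13}
$$

*Proof.* Following an idea from empirical Bayes theory [24], the posterior moments are bounded using the marginal density. Let $\langle\cdot\rangle$ denote the posterior average over the Gaussian noise $n=x-g$. Then

$$
\langle e^{\|n\|^2/2}\rangle=e^{\sigma(x)},\qquad \sigma(x)-\sigma(x+x')=-\tfrac12\|x'\|^2+\ln\langle e^{-x'\cdot n}\rangle. \tag{14}
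$$

The first identity and Jensen's inequality give $\langle\|n\|^2\rangle\le2\sigma$. By Markov's inequality, $\|n\|^2/2$ is stochastically smaller than $\sigma$ plus a unit exponential variable. Hence $\langle\|n\|^4\rangle\le4(\sigma+2)^2$.

The second identity expresses the derivatives of $\psi_k$ as cumulants of $n$. The gradient has norm at most $\sqrt{2\sigma}$, and the Hessian has norm at most $1+2\sigma$. A fourth cumulant is bounded in modulus by 16 times the fourth moment, so fourth derivatives are at most $64(\sigma+2)^2$.

Applying Jensen's inequality to the second identity gives

$$
\sigma(x+x')\le\sigma(x)+\|x'\|\sqrt{2\sigma(x)}+\tfrac12\|x'\|^2\le2\sigma(x)+\|x'\|^2 .
$$

This yields the stated $A$, and $c_k=64(2\sigma_k+B^2u_k^2+2)^2$. Equation (13) follows term by term when $Bu_k\le1$. When $Bu_k>1$ the corresponding term on its right side equals one, so the bound still holds. ∎

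As an application, suppose that each $\mu_k$ gives probability at least $1/2$ to having no glitch. Then $\sigma_k\le\ln2+\|P_kr\|^2/2$. Let the data consist of a signal within distance $B$ of $\bar h$, Gaussian noise, and arbitrary glitches in $m$ tiles.

By a chi-squared tail bound and a union bound, with probability at least $1-1/N$ the Gaussian noise has squared norm $O(\ln N)$ in every tile. Equations (8) and (13) then give

$$
\Lambda\le m+O\big(KB^4(B^2+\ln N)^2\big).
$$

The loudness of the glitches enters only logarithmically, through $q_0$ and $q_*$. The glitches need not have been drawn from the prior.

#### 3. Clustered glitches

Real glitches extend over neighboring tiles. To model this, order the tiles in time and give each a hidden state $a$ from a fixed finite set. The states follow a stationary Markov chain whose transition matrix $\Pi$ has all entries at least $\delta>0$. Separate detectors or frequency layers may have independent chains.

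In state $a$ a tile has a positive density $p_a$. Assume that

$$
\sum_a|\partial p_a|\le C\sum_ap_a \tag{15}
$$

everywhere, for each partial derivative $\partial$ of order at most five. This holds for two states carrying the two densities in Eq. (2). In that case $\Pi$ sets the rate and typical duration of the glitches.

**Corollary 3.** *For this model and every data set, an exact decision uses on average $O(KB^4)$ evaluations of the $p_a$. At fixed $J,M,B$ the expected total cost is $O(\ln N)$. The set-up costs $N$ times a power of $\ln N$.*

*Proof.* Constants here depend only on the noise model. Let $Z_{jl}$ be the likelihood of tiles $j,\dots,l$ alone, with $Z=1$ for an empty range. The sum over $j\le l$ of

$$
\Phi_{jl}=\ln\frac{Z_{jl}\,Z_{j+1,l-1}}{Z_{j+1,l}\,Z_{j,l-1}}
$$

telescopes to $\ln L$. Let $m=l-j+1$ be the length of the interval.

*Size of the terms.* Let $E_k$ be the diagonal matrix of the densities $p_a$ at tile $k$, and let $\varpi$ be the stationary distribution. For $m\ge2$ put $W=\Pi E_{j+1}\Pi\cdots E_{l-1}\Pi$. The four $Z$'s are the numbers $x^{\mathsf T}Wx'$ with $x\in\{\varpi,E_j\varpi\}$ and $x'\in\{\mathbf1,E_l\mathbf1\}$. Thus $\Phi_{jl}$ is the logarithm of a cross ratio, and its modulus is at most the diameter of $W$ in Hilbert's projective metric.

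Positive diagonal matrices preserve this metric. By Birkhoff's theorem [25], each factor $\Pi$ contracts it by a fixed ratio less than one. Therefore $|\Phi_{jl}|\le C\tau^m$ for some $\tau\in(0,1)$, whatever the data.

*Derivatives.* The likelihood $Z$ is linear in the vector of densities at each tile. Its coefficients are nonnegative and differ between states by at most a factor $\delta^{-2}$. By Eq. (15), replacing that vector by the absolute values of one of its derivatives multiplies $Z$ by at most $C\delta^{-2}$. This can be repeated at other tiles.

Hence directional derivatives of order $i\le5$ are at most $(Cm)^iZ$, and those of $\Phi_{jl}$ are $O(m^i)$. The Landau–Kolmogorov inequality on the real line [26] states that

$$
\sup|f^{(i)}|\le C\,(\sup|f|)^{1-i/5}\,(\sup|f^{(5)}|)^{i/5}.
$$

Applied along any line in data space, it bounds the derivatives of $\Phi_{jl}$ of orders one to four by $Cm^4\tau^{m/5}$. For $m=1$ this bound follows directly from Eq. (15).

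*Reduction to Eq. (1).* Treat each interval as a tile. Let its map $P$ return the coefficients in the interval divided by $\sqrt{2m^3}$, and let its $\psi$ be $\Phi_{jl}$ with the argument rescaled to match. Each original tile lies in at most $m$ intervals of length $m$, and $\sum_m1/(2m^2)<1$. So Eq. (1) holds, and the derivatives of the new $\psi$ of orders one to four are $O(m^{10}\tau^{m/5})$. This gives $A=O(1)$ and $\|y\|=O(\sqrt N)$.

An interval and its Taylor polynomial along a given direction cost $O(m)$ evaluations, using the forward recursion with truncated power series. Since $m^{11}\tau^{m/5}$ is bounded, the count in Theorem 1 remains $O(KB^4)$ when each interval is weighted by its length.

Finally, omit from Eq. (10) all intervals longer than a sufficiently large multiple of $\ln N$. Together they contribute at most $1/(64N)$. This fits in the gap of $2^{-i}/64$ between the Lemma and $\epsilon_i$, and it gives the stated set-up cost. The rare full evaluation uses the forward recursion on the entire sequence. ∎

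### F. Why Cubic Summary Data Are Needed

The fast likelihoods of Refs. [3,4,6] store linear and quadratic forms. One might hope that these, with a few pixels corrected individually, would also give exact decisions cheaply. They do not.

Let $e^\psi$ be a smooth, even density with $\psi''\to0$ at infinity, such as Eq. (2). Consider a signal of unknown amplitude spread evenly over $n$ pixels, so that

$$
F(\theta)=\sum_{k=1}^n\psi(r_k-\theta/\sqrt n).
$$

A procedure of *order $p$* is given $F(0),\dots,F^{(p)}(0)$. It may read pixels adaptively and compute without limit, but it must always return the correct Metropolis decision.

**Theorem 2.** *Let $p=2$ or $3$. There is a constant $\kappa>0$, depending only on $\psi$, with the following property. For each $B\ge1$ and all sufficiently large $n$, there are data and a prior ratio for which every procedure of order $p$ reads on average at least*

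$$
\kappa\,B^{p+1}n^{(3-p)/2}
$$

*pixels to decide the move from $\theta=0$ to $\theta=B$.*

*Proof.* The functions $\psi',\dots,\psi^{(p+2)}$ are linearly independent. Otherwise $\psi''$ would be an exponential polynomial that tends to zero in both directions. It would then vanish, and $e^\psi$ would not be integrable.

Consequently the map from $x\in\mathbb R^{p+2}$ to the sums $\sum_i\psi^{(j)}(x_i)$, $j=0,\dots,p+1$, has a nonsingular Jacobian at some $x$. By the inverse function theorem, there is an $x'$ with the same sums for $j\le p$ and a different sum for $j=p+1$.

Build the residual from $n_g=\lfloor n/(2p+4)\rfloor$ groups, each holding the entries of $x$ and $-x$, and pad with zeros. Replacing $x$ by $x'$ in any $\lfloor n_g/2\rfloor$ groups leaves the summary data unchanged. By Taylor's theorem it shifts $F(B)$ by an amount $\eta$ that, for large $n$, obeys

$$
\kappa_1B^{p+1}n^{(1-p)/2}\le|\eta|\le1
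$$

with a constant $\kappa_1>0$.

Choose $\gamma$ so that $F(B)-F(0)+\gamma=-2$ for the original data. Since $F'(0)=0$, this needs only $\gamma=O(B^2)$. With probability at least $e^{-3}|\eta|$, $\ln U$ lies between $-2$ and $-2+\eta$, and the original and altered data require opposite decisions.

For such $U$, suppose the procedure read fewer than $n_g/2$ pixels. The alteration could then be made entirely in unread groups, and the procedure would return the same decision for both data sets. This is a contradiction. The expected number read is therefore at least $e^{-3}|\eta|n_g/2$, which proves the claim. ∎

Quadratic summary data thus require of order $\sqrt n$ pixel reads, and cubic order is the lowest at which the count stays bounded. At cubic order the power $B^4$ in Corollary 1 cannot be improved. The lower bound concerns Taylor summaries and exact reproduction of the decisions. It does not restrict samplers that change the acceptance rule.

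## III. Summary

`CubicCBC` replaces glitch subtraction and an approximate likelihood with glitch marginalization and exact Metropolis decisions. For heavy-tailed noise, independent or Markov-correlated between tiles, a step near the reference waveform costs $O(\ln N)$ operations on average for every data set. This is within a logarithm of the scaling of the Gaussian heterodyned likelihood. The chain is identical to the one run with the full likelihood, so no acceptance rate or mixing is given up.

The algorithm has not been implemented. The worst-case constants can be large, and no gain is claimed for short black hole signals. The theorems bound the cost of a step, not the number of steps needed to converge, and proposals far from the reference still need a full evaluation. The overlapping continuous wavelets and trans-dimensional spectral model of `BayesWave` are not covered. Extending the bounds to those priors and measuring $\Lambda$ on long neutron star signals in real data are the natural next steps.
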